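\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{sl}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\ti}{\mbox{--}}
\newcommand{\EE}{\mathfrak{E}}

\begin{document}
\title[The slackness criterion]{A short proof of the slackness criterion for quasi-Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brugui\`eres, Haim and L\'opez Franco proved that a quasi-bialgebra is quasi-Hopf exactly when it has a slack Hopf structure of invertible slackness. Their proof goes through the lifting of internal Homs along a monadic functor. We give an elementary proof from the axioms. It rests on one factorisation: the modified fusion operator, followed by a map going back to Drinfeld, is multiplication by the slackness. The argument works over any commutative ring, with no projectivity assumption. We also obtain directly the categorical form of the criterion, in terms of comparison morphisms.
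\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A bialgebra has an antipode when its fusion operator $x\otimes y\mapsto x_{(1)}\otimes x_{(2)}y$ is bijective, and only then. The definition of a Hopf monad in \cite{BLV} is modelled on this fact. For Drinfeld's quasi-Hopf algebras \cite{Dr} the operator has to be corrected to
\[
H^v(x\otimes y)=x_{(1)}v^{(1)}\otimes x_{(2)}v^{(2)}y,
\]
where $v\in A\otimes A$ is built from a quasi-antipode. As Schauenburg points out in \cite{Sch}, this gives no test for the existence of a quasi-antipode, since one is needed to write the operator down.

Brugui\`eres, Haim and L\'opez Franco \cite{BHL} obtain a test by allowing every $v$ for which $H^v$ is bijective. They call such a $v$ a slack left Hopf structure, and attach to it an element $\SL(v)$ of $A^\opp\otimes A$, its slackness. Their main theorem says that $v$ comes from a quasi-antipode if and only if $\SL(v)=1\otimes1$, and that $A$ is quasi-Hopf if and only if $\SL(v)$ is invertible \cite[Theorem~59, Corollary~61]{BHL}. In categorical form, it says that $A$ is quasi-Hopf if and only if its forgetful functor has a slack left closed structure preserving comparison morphisms \cite[Theorem~63]{BHL}.

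The proof in \cite{BHL}, the only one known to us, has several layers. Internal Homs are lifted to the modules over a slack Hopf monad, and described by means of a slack antipode (Theorems~17 and~20 there). The comparison morphisms are then computed, and identities for the slackness are extracted from them with the help of faithful modules (Lemmas~54, 55, 57 and~58). These are combined with a uniqueness lemma (Lemma~47), two pentagon computations (Lemma~60), and an inversion formula quoted from \cite{Sch}. The later papers \cite{BSV,HSZ} study a neighbouring question, the strict lifting of closed structures.

How much of this does the criterion need? We keep only the pentagon computations. To any pair $(S,a)$ satisfying the first axiom of a quasi-antipode one can attach the map
\[
K(x\otimes y)=\phi^{(1)}x_{(1)}\otimes S(\phi^{(2)}x_{(2)})\,a\,\phi^{(3)}y ,
\]
where $\phi$ is the associator. The proof then has two steps. First, $(S,a)$ extends to a quasi-antipode if and only if $K$ is bijective (Theorem~\ref{thm-K}). Second, a slack left Hopf structure $v$ provides such a pair, and for this pair
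\[
KH^v=\text{left multiplication by }\SL(v)
\]
(Lemma~\ref{lem-factor}). So an invertible slackness makes $K$ bijective, and $A$ quasi-Hopf. The complete statements follow in a few lines (Theorem~\ref{thm-main} and Corollary~\ref{cor-main}). No monad, internal Hom or faithful module enters the argument, and for this reason the hypothesis in \cite{BHL} that the base ring is a field, or that $A$ is projective, can be dropped. Internal Homs appear only in the categorical form (Theorem~\ref{thm-cat}), where Yoneda's lemma is enough to handle them.

The first step is adapted from Drinfeld \cite{Dr} and Schauenburg \cite{Sch}, and the map $K$ already has an auxiliary r\^ole in \cite{BHL}; Remarks~\ref{rk-credit1} and~\ref{rk-credit2} give the details. Our contribution is the reduction of the whole criterion to the factorisation above. We assume no result from these papers.

\subsection*{Organisation of the article}
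Section~\ref{sec-prelim} contains the definitions. Section~\ref{sec-K} carries out the first step. Section~\ref{sec-main} carries out the second and proves the criterion. Section~\ref{sec-cat} treats the categorical form, and Section~\ref{sec-concl} comments on a question left open in \cite{BHL}.

\section{Preliminaries and notations}\label{sec-prelim}

We work over a commutative ring $\kk$. Morphisms and antimorphisms of algebras preserve units. With summation understood, we write $\Delta(x)=x_{(1)}\otimes x_{(2)}$ for a coproduct, $t=t^{(1)}\otimes\dots\otimes t^{(n)}$ for $t\in A^{\otimes n}$, and $t^{(-1)}\otimes\dots\otimes t^{(-n)}$ for the inverse of $t$. The symbols $\Delta_i$ and $\eps_i$ stand for $\Delta$ and $\eps$ applied to the $i$-th tensor factor.

\subsection{Quasi-bialgebras and quasi-antipodes}

Throughout, $A$ is a \emph{quasi-bialgebra}. Thus $A$ is an algebra with algebra morphisms $\Delta\colon A\to A\otimes A$ and $\eps\colon A\to\kk$ and an invertible element $\phi\in A^{\otimes3}$, such that $\eps_1\Delta=\eps_2\Delta=\id$, $\eps_2(\phi)=1\otimes1$, and
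\begin{gather}
\phi\,\Delta_1\Delta(x)=\Delta_2\Delta(x)\,\phi\qquad(x\in A),\label{eq-coass}\\
\Delta_3(\phi)\,\Delta_1(\phi)=(1\otimes\phi)\,\Delta_2(\phi)\,(\phi\otimes1).\label{eq-pent}
\end{gather}
Applying $\eps$ to the first two, or to the last two, factors of the pentagon \eqref{eq-pent} shows that the invertible elements $\eps_1(\phi)$ and $\eps_3(\phi)$ are idempotent. Hence $\eps_i(\phi^{\pm1})=1\otimes1$ for $i=1,2,3$.

A \emph{quasi-antipode} $(S,a,b)$ consists of an algebra antimorphism $S\colon A\to A$, not necessarily bijective, and elements $a,b\in A$ such that, for all $x\in A$,
\begin{enumerate}[({QA}1)]
\item $S(x_{(1)})\,a\,x_{(2)}=\eps(x)\,a$;
\item $x_{(1)}\,b\,S(x_{(2)})=\eps(x)\,b$;
\item $\phi^{(1)}\,b\,S(\phi^{(2)})\,a\,\phi^{(3)}=1$;
\item $S(\phi^{(-1)})\,a\,\phi^{(-2)}\,b\,S(\phi^{(-3)})=1$.
\end{enumerate}
If one exists, $A$ is \emph{quasi-Hopf}. The element \emph{associated with} a triple $(S,a,b)$, whether or not the four axioms hold, is
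\[
u=\phi^{(-1)}\otimes\phi^{(-2)}\,b\,S(\phi^{(-3)}).
\]
It satisfies $\eps_1(u)=b$.

\subsection{Slack Hopf structures and their slackness}

The product of $A^e=A^\opp\otimes A$ is written with a dot, $(x\otimes y)\cdot(x'\otimes y')=x'x\otimes yy'$, while juxtaposition always means the product of $A^{\otimes n}$. The map $\eps_1\colon A^e\to A$ is an algebra morphism. Let $M$ be $A\otimes A$ with the right $A^e$-action
\[
m\lhd(x\otimes y)=\Delta(x)\,m\,(1\otimes y).
\]
The $A^e$-linear maps $A^e\to M$ are the maps $H^v\colon\xi\mapsto v\lhd\xi$ with $v\in M$. They satisfy
\begin{equation}\label{eq-epsH}
\eps_1H^v(x\otimes y)=x\,\eps_1(v)\,y.
\end{equation}

The following definitions are from \cite{BHL}. An element $v\in M$ is a \emph{slack left Hopf structure} if $H^v$ is bijective. It is a \emph{left Hopf structure} if, in addition, it is associated with a quasi-antipode. For a slack left Hopf structure $v$, put
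\begin{gather*}
w=(H^v)^{-1}(1\otimes1),\qquad \nabla(x)=(H^v)^{-1}\bigl(v\,(x\otimes1)\bigr),\\
\sigma=\eps_1\nabla,\qquad\alpha=\eps_1(w),\qquad\beta=\eps_1(v),\\
\overline w=\phi^{(1)}\otimes\sigma(\phi^{(2)})\,\alpha\,\phi^{(3)},\qquad
\overline v=\phi^{(-1)}\otimes\phi^{(-2)}\,\beta\,\sigma(\phi^{(-3)}).
\end{gather*}
The \emph{slackness} of $v$ is
\[
\SL(v)=\overline w^{(1)}\,{v^{(1)}}_{(1)}\otimes\sigma\bigl({v^{(1)}}_{(2)}\bigr)\,\overline w^{(2)}\,v^{(2)}\in A^e.
\]

\section{Evaluation pairs and quasi-antipodes}\label{sec-K}

\subsection{The map attached to an evaluation pair}

An \emph{evaluation pair} $(S,a)$ is an algebra antimorphism $S\colon A\to A$ together with an element $a\in A$ satisfying (QA1). Given such a pair, define $\pi\colon M\to A$ and $K\colon M\to A^e$ by
\[
\pi(x\otimes y)=S(x)\,a\,y,\qquad K(m)=(\id\otimes\pi)\bigl(\phi\,\Delta_1(m)\bigr).
\]

\begin{lemma}\label{lem-linear}
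We have $\eps_1K=\pi$ and, for $h,x,y\in A$ and $m\in M$,
\begin{equation}\label{eq-linear}
K\bigl(\Delta(h)\,m\,(x\otimes y)\bigr)=\bigl(x_{(1)}\otimes S(x_{(2)})\bigr)\cdot K(m)\cdot(h\otimes y).
\end{equation}
In particular $K$ is $A^e$-linear.
\end{lemma}

\begin{proof}
The first identity holds because $\eps_1(\phi\,\Delta_1(m))=m$. By \eqref{eq-coass},
\[
\phi\,\Delta_1\bigl(\Delta(h)\,m\,(x\otimes y)\bigr)
=\bigl(h_{(1)}\otimes\Delta(h_{(2)})\bigr)\,\phi\,\Delta_1(m)\,\bigl(x_{(1)}\otimes x_{(2)}\otimes y\bigr).
\]
By (QA1), $\pi(\Delta(h)\,n\,(x\otimes y))=\eps(h)\,S(x)\,\pi(n)\,y$ for all $h,x,y\in A$ and $n\in M$. So applying $\id\otimes\pi$ to the displayed equality gives \eqref{eq-linear}.
\end{proof}

\subsection{Completing an evaluation pair}

The next lemma identifies (QA3) and (QA4) with the two halves of the statement that $H^u$ is inverse to $K$.

\begin{lemma}\label{lem-pent}
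Let $(S,a)$ be an evaluation pair, let $b$ satisfy \textup{(QA2)}, and let $u$ be associated with $(S,a,b)$. Denote by $p$ and $q$ the left hand sides of \textup{(QA3)} and \textup{(QA4)}. Then
\[
H^uK(m)=(1\otimes p)\,m\quad(m\in M)\qquad\text{and}\qquad K(u)=1\otimes q.
\]
\end{lemma}

\begin{proof}
Define $L,R\colon A^{\otimes4}\to A\otimes A$ by
\begin{align*}
L(h\otimes x\otimes y\otimes z)&=h\otimes x\,b\,S(y)\,a\,z,\\
R(h\otimes x\otimes y\otimes z)&=h\otimes S(x)\,a\,y\,b\,S(z).
\end{align*}
Let $t\in A^{\otimes3}$. By (QA1) and (QA2), one may replace $\Delta$ by $x\mapsto\eps(x)\,1\otimes1$ in a leftmost factor $\Delta_3(t)$ or a rightmost factor $\Delta_2(t)$ of the argument of $L$. The same holds for a leftmost factor $\Delta_2(t)$ or a rightmost factor $\Delta_3(t)$ of the argument of $R$. When $t=\phi^{\pm1}$, the replacement deletes the factor. Now write the pentagon as
\[
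P:=\Delta_1(\phi)\,(\phi^{-1}\otimes1)=\Delta_3(\phi^{-1})\,(1\otimes\phi)\,\Delta_2(\phi).
\]
Deleting the outer factors of the right hand side, and of its inverse, gives
\[
L(P)=L(1\otimes\phi)=1\otimes p,\qquad R(P^{-1})=R(1\otimes\phi^{-1})=1\otimes q.
\]

By the definitions of $K$ and $u$,
\[
K(u)=R\bigl((\phi\otimes1)\,\Delta_1(\phi^{-1})\bigr)=R(P^{-1})=1\otimes q.
\]
Likewise, for $t\in A^{\otimes3}$,
\begin{align*}
H^u(\id\otimes\pi)(t)
&={t^{(1)}}_{(1)}\phi^{(-1)}\otimes{t^{(1)}}_{(2)}\phi^{(-2)}\,b\,S(t^{(2)}\phi^{(-3)})\,a\,t^{(3)}\\
&=L\bigl(\Delta_1(t)\,(\phi^{-1}\otimes1)\bigr).
\end{align*}
Take $t=\phi\,\Delta_1(m)$. Using \eqref{eq-coass} and then the replacement rule, we get
\[
H^uK(m)=L\bigl(P\,\Delta_2\Delta_1(m)\bigr)=L\bigl(P\,(m^{(1)}\otimes1\otimes1\otimes m^{(2)})\bigr)=(1\otimes p)\,m.\qedhere
\]
\end{proof}

\begin{thm}\label{thm-K}
An evaluation pair $(S,a)$ extends to a quasi-antipode $(S,a,b)$ if and only if $K$ is bijective. In that case $K^{-1}=H^u$, where $u$ is associated with $(S,a,b)$; in particular $u$ is a left Hopf structure.
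\end{thm}

\begin{proof}
If $(S,a,b)$ is a quasi-antipode, Lemma~\ref{lem-pent} gives $H^uK=\id$ and $K(u)=1\otimes1$. As $K$ is $A^e$-linear, the latter means that $KH^u=\id$.

Conversely, let $K$ be bijective. Its inverse is $A^e$-linear, so it is $H^v$ with $K(v)=1\otimes1$. Formula \eqref{eq-linear} and the definition of $K$ give
\begin{equation}\label{eq-values}
K\bigl(v\,(x\otimes1)\bigr)=x_{(1)}\otimes S(x_{(2)}),\qquad
K(1\otimes1)=\phi^{(1)}\otimes S(\phi^{(2)})\,a\,\phi^{(3)}.
\end{equation}
Put $b=\eps_1(v)$ and apply $\eps_1H^v$ to these two equalities. By \eqref{eq-epsH}, the results are (QA2) and (QA3). Lemma~\ref{lem-pent} now gives $H^uK=\id$, so $H^u=K^{-1}=H^v$ and $u=v$. Hence $1\otimes q=K(v)=1\otimes1$, and applying $\eps_1$ yields (QA4).
\end{proof}

\begin{rk}\label{rk-credit1}
For a quasi-Hopf algebra, the bijectivity of $K$ is a left--right variant of \cite[Proposition~1.5]{Dr}. The manipulation of the pentagon in Lemma~\ref{lem-pent} is the usual one, and is also found in \cite[Lemma~60]{BHL}. The idea of reading the missing element of a quasi-antipode off the inverse of such a map is Schauenburg's. He uses it at the end of the proof of \cite[Theorem~3.1]{Sch}, in finite dimension and in the language of Hopf bimodules.
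\end{rk}

\section{The slackness criterion}\label{sec-main}

\subsection{Slackness as a composite}

\begin{lemma}\label{lem-factor}
Let $v$ be a slack left Hopf structure. Then $(\sigma,\alpha)$ is an evaluation pair. Its maps $\pi_v$ and $K_v$ satisfy $\pi_v=\eps_1(H^v)^{-1}$ and
\begin{equation}\label{eq-factor}
K_vH^v(\xi)=\SL(v)\cdot\xi\qquad(\xi\in A^e).
\end{equation}
Moreover $\eps_1(\SL(v))=1$.
\end{lemma}

\begin{proof}
For $x\in A$ and $m\in M$ we have
\[
(H^v)^{-1}\bigl(m\,(x\otimes1)\bigr)=\nabla(x)\cdot(H^v)^{-1}(m),
\]
because the two sides are $A^e$-linear in $m$ and agree on the generator $v$. Taking $m=v\,(y\otimes1)$ gives $\nabla(yx)=\nabla(x)\cdot\nabla(y)$. As $\nabla(1)=1\otimes1$, it follows that $\sigma$ is an antimorphism. Taking $m=1\otimes y$ gives
\begin{equation}\label{eq-Hinv}
(H^v)^{-1}(x\otimes y)=\nabla(x)\cdot w\cdot(1\otimes y),
\end{equation}
so $\eps_1(H^v)^{-1}$ is the map $\pi_v\colon x\otimes y\mapsto\sigma(x)\,\alpha\,y$. Its value on $\Delta(x)=(1\otimes1)\lhd(x\otimes1)$ is $\eps_1(w\cdot(x\otimes1))=\eps(x)\,\alpha$, which is (QA1).

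The definition of the slackness reads $\SL(v)=K_v(v)$. By Lemma~\ref{lem-linear}, therefore, $K_v(v\lhd\xi)=\SL(v)\cdot\xi$ and $\eps_1(\SL(v))=\pi_v(v)=1$.
\end{proof}

\subsection{Trivial slackness and invertible slackness}

\begin{thm}[{\cite[Theorem~59]{BHL}}]\label{thm-main}
For a slack left Hopf structure $v$ on a quasi-bialgebra $A$ over a commutative ring, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $v$ is a left Hopf structure;
\item $\SL(v)=1\otimes1$;
\item $\nabla=(\id\otimes\sigma)\Delta$ and $w=\overline w$;
\item $\nabla=(\id\otimes\sigma)\Delta$ and $v=\overline v$.
\end{enumerate}
When they hold, $(\sigma,\alpha,\beta)$ is the unique quasi-antipode with which $v$ is associated.
\end{thm}

\begin{proof}
By \eqref{eq-factor}, condition (ii) says that $K_v=(H^v)^{-1}$.

(ii) $\Rightarrow$ (i). By Theorem~\ref{thm-K}, the pair $(\sigma,\alpha)$ extends to a quasi-antipode whose associated element is $K_v^{-1}(1\otimes1)=v$.

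(i) $\Rightarrow$ (iii), (iv) and the last assertion. Let $v$ be associated with a quasi-antipode $(S,a,b)$. By Theorem~\ref{thm-K}, the map $K$ of $(S,a)$ is $(H^v)^{-1}$. So \eqref{eq-values} reads
\[
\nabla(x)=x_{(1)}\otimes S(x_{(2)}),\qquad w=\phi^{(1)}\otimes S(\phi^{(2)})\,a\,\phi^{(3)}.
\]
Applying $\eps_1$ gives $\sigma=S$ and $\alpha=a$, while $\beta=\eps_1(v)=b$. The three claims follow.

(iii) $\Rightarrow$ (ii). By \eqref{eq-linear}, $K_v(x\otimes y)=(x_{(1)}\otimes\sigma(x_{(2)}))\cdot\overline w\cdot(1\otimes y)$. Under (iii) this is the right hand side of \eqref{eq-Hinv}, so $K_v=(H^v)^{-1}$.

(iv) $\Rightarrow$ (ii). Applying $\eps_1H^v$ to $\nabla(x)=x_{(1)}\otimes\sigma(x_{(2)})$ gives (QA2) for $(\sigma,\alpha,\beta)$. By Lemma~\ref{lem-pent}, $\SL(v)=K_v(\overline v)=1\otimes q$, and $q=\eps_1(\SL(v))=1$.
\end{proof}

\begin{cor}[{\cite[Corollary~61]{BHL}}]\label{cor-main}
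For a quasi-bialgebra $A$ over a commutative ring, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $A$ is quasi-Hopf;
\item $A$ has a left Hopf structure;
\item $A$ has a slack left Hopf structure whose slackness is invertible in $A^e$;
\item $A$ has slack left Hopf structures, and the slackness of each is invertible in $A^e$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm-K} gives (i) $\Rightarrow$ (ii), and Theorem~\ref{thm-main} gives (ii) $\Rightarrow$ (iii). An element of a ring is invertible exactly when left multiplication by it is bijective. So by \eqref{eq-factor}, $\SL(v)$ is invertible exactly when $K_v$ is bijective, and Theorem~\ref{thm-K} gives (iii) $\Rightarrow$ (i).

For (iii) $\Leftrightarrow$ (iv), we check that the bijectivity of $K_v$ does not depend on $v$. Fix a slack left Hopf structure $v$. Each $v'\in M$ is $v\lhd\gamma$ for a unique $\gamma\in A^e$, and $H^{v'}(\xi)=H^v(\gamma\cdot\xi)$. Thus $v'$ is a slack left Hopf structure exactly when $\gamma$ is invertible, and then $(H^v)^{-1}(m)=\gamma\cdot(H^{v'})^{-1}(m)$. Applying $\eps_1$ gives $\pi_v(m)=\eps_1(\gamma)\,\pi_{v'}(m)$, whence
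\begin{equation}\label{eq-change}
K_v(m)=(1\otimes\eps_1(\gamma))\cdot K_{v'}(m).
\end{equation}
As $\eps_1(\gamma)$ is invertible, $K_v$ is bijective if and only if $K_{v'}$ is.
\end{proof}

\begin{rk}
The factorisation also gives the decomposition in \cite[Theorem~66]{BHL}, and with it the quasi-antipode. Let $\SL(v)$ have inverse $r$ in $A^e$. By Theorem~\ref{thm-K} and \eqref{eq-factor}, $u=K_v^{-1}(1\otimes1)=v\lhd r$ is a left Hopf structure, and by \eqref{eq-epsH} its quasi-antipode is $(\sigma,\alpha,r^{(1)}\beta\,r^{(2)})$. Thus $v=u\lhd\SL(v)$. This is the only way to write $v=u'\lhd\gamma$ with $u'$ a left Hopf structure, $\gamma$ invertible and $\eps_1(\gamma)=1$. Indeed, \eqref{eq-change} then gives $K_v=K_{u'}=(H^{u'})^{-1}$, so that $u'=u$ and $\gamma=K_v(v)=\SL(v)$.
\end{rk}

\begin{rk}\label{rk-credit2}
The map $K_v$ is called $K^{\overline w}$ in the proof of \cite[Theorem~59]{BHL}, where the equality $\SL(v)=K_v(v)$ is noted. That $(\sigma,\alpha)$ is an evaluation pair is part of \cite[Lemma~48]{BHL}, and the $A^e$-linearity of $K_v$ amounts to \cite[Lemma~57]{BHL}. Both facts are obtained there through the lifted internal Homs.
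\end{rk}

\section{The categorical form of the criterion}\label{sec-cat}

\subsection{Internal Homs and comparison morphisms}

The category $A\ti\Mod$ of left $A$-modules is monoidal, with $A$ acting on tensor products through $\Delta$ and on $\kk$ through $\eps$, and with associativity constraint given by $\phi$. We use the standard left internal Homs, which exist for every quasi-bialgebra:
\[
[V,W]=\Hom_A(A\otimes V,W),\qquad(hf)(x\otimes y)=f(xh\otimes y).
\]
The evaluation is $f\otimes y\mapsto f(1\otimes y)$, and the transpose of a morphism $g\colon X\otimes V\to W$ sends $z\in X$ to the map $x\otimes y\mapsto g(xz\otimes y)$. The \emph{comparison morphism} $c\colon W\otimes[V,\kk]\to[V,W]$ is the transpose of the composite
\[
(W\otimes[V,\kk])\otimes V\longrightarrow W\otimes([V,\kk]\otimes V)\longrightarrow W
\]
of the associativity constraint and the evaluation. Explicitly,
\begin{equation}\label{eq-c}
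c(z\otimes f)(x\otimes y)=f\bigl(\phi^{(2)}x_{(2)}\otimes\phi^{(3)}y\bigr)\,\phi^{(1)}x_{(1)}z.
\end{equation}

A \emph{slack left closed structure} on the forgetful functor $U\colon A\ti\Mod\to\Mod_\kk$ is a family of $\kk$-linear isomorphisms $\EE\colon[V,W]\to\Hom_\kk(V,W)$, natural in $V$ and $W$. It \emph{preserves comparison morphisms} if it carries $c$ to the comparison morphism of $\Mod_\kk$, that is, if
\begin{equation}\label{eq-preserve}
\EE\bigl(c(z\otimes f)\bigr)(y)=\EE(f)(y)\,z
\end{equation}
for all $V$, $W$ and all $z\in W$, $f\in[V,\kk]$, $y\in V$. Since internal Homs are unique up to canonical isomorphism, nothing here depends on our choice of them.

\subsection{Preservation of comparison morphisms}

\begin{thm}[{\cite[Theorem~63]{BHL}}]\label{thm-cat}
Suppose that the quasi-bialgebra $A$ is projective over $\kk$, as it is when $\kk$ is a field. Then $A$ is quasi-Hopf if and only if some slack left closed structure on $U$ preserves comparison morphisms.
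\end{thm}

\begin{proof}
By Yoneda's lemma in $W$, a natural family of maps $\EE\colon[V,W]\to\Hom_\kk(V,W)$ is precomposition with $\kk$-linear maps $j_V\colon V\to A\otimes V$, natural in $V$. Naturality along the morphisms $A\to V$ shows that these families are exactly those of the form
\[
\EE(f)(y)=f(v^{(1)}\otimes v^{(2)}y),\qquad v=j_A(1)\in A\otimes A.
\]
The functor $\Hom_\kk(V,-)$ is represented by $A\otimes V$ with $A$ acting on the first factor only. On representing objects, $\EE$ is the map $x\otimes y\mapsto x_{(1)}v^{(1)}\otimes x_{(2)}v^{(2)}y$, which is $H^v\otimes_AV$. So $\EE$ is a slack left closed structure if and only if $v$ is a slack left Hopf structure.

Assume that this is the case. Let $f\in[V,\kk]$ and $g=\EE(f)$. Then
\[
f(m^{(1)}\otimes m^{(2)}y)=g\bigl(\pi_v(m)\,y\bigr)\qquad(m\in M,\ y\in V),
\]
since for $m=H^v(h\otimes x)$ both sides equal $\eps(h)\,g(xy)$. Substituting this in \eqref{eq-c}, and writing $s=K_v(v)=\SL(v)$, we find
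\[
\EE\bigl(c(z\otimes f)\bigr)(y)=g(s^{(2)}y)\,s^{(1)}z.
\]
If $s=1\otimes1$, this is \eqref{eq-preserve}. Conversely, \eqref{eq-preserve} for $V=W=A$ and $y=z=1$ gives $(\id\otimes g)(s-1\otimes1)=0$ for every linear form $g$ on $A$. As $A$ is projective it has a dual basis, so $s=1\otimes1$.

Thus $\EE$ preserves comparison morphisms if and only if $\SL(v)=1\otimes1$. By Theorem~\ref{thm-main} and Corollary~\ref{cor-main}, such a $v$ exists if and only if $A$ is quasi-Hopf.
\end{proof}

\section{Conclusion}\label{sec-concl}

It is asked in \cite{BHL} whether every quasi-bialgebra with a slack left Hopf structure is quasi-Hopf. We do not settle this question, but the proof above locates the obstruction. Let $C=M/\Delta(\ker\eps)M$. A slack left Hopf structure $v$ identifies $C$ with $A$ through $\pi_v$, and so identifies $K_v$ with the map
\[
M\to A\otimes C,\qquad x\otimes y\mapsto\phi^{(1)}x_{(1)}\otimes\bigl[\phi^{(2)}x_{(2)}\otimes\phi^{(3)}y\bigr],
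\]
which is defined for every quasi-bialgebra. Up to an exchange of left and right, this is the map used by Schauenburg \cite{Sch} and Saracco \cite{Sar} to study the structure theorem for quasi-Hopf bimodules. A slack left Hopf structure makes its source and its target free of rank one over $A^e$, and the slackness is its $1\times1$ matrix. The question is whether this matrix can fail to be invertible.

\end{document}
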